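\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\EP}{\mathbb E_{\mathcal P}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}

\title{Almost sure upper bound for sums of random multiplicative functions by decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Verreault's almost sure upper bound for the partial sums of a Steinhaus or Rademacher random multiplicative function $f$. The largest prime martingale of earlier proofs is replaced by an average, over a random set of primes, of sums of conditionally independent terms. The argument uses only classical tools and gives a stronger result: for every $\varepsilon>0$, almost surely
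$$
\Big|\sum_{n\le x}f(n)\Big|\ll\sqrt x\,(\log_2x)^{1/4}(\log_3x)^{1/2+\varepsilon}
$$
for all large $x$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A random multiplicative function is built from independent values $f(p)$ at the primes. A \emph{Steinhaus} function is completely multiplicative, with each $f(p)$ uniform on the unit circle. A \emph{Rademacher} function is multiplicative and supported on the squarefree integers, with each $f(p)$ uniform on $\{\pm1\}$. We study, in both models, the almost sure growth of
$$
M_f(x)=\sum_{n\le x}f(n).
$$

\subsection{Main result}
Write $\log_2x=\log\log x$, $\log_3x=\log\log_2x$, and so on.

\begin{theorem}\label{thm:main}
Let $f$ be a Steinhaus or Rademacher random multiplicative function. If $G:[3,\infty)\to(0,\infty)$ is eventually nondecreasing and
\begin{equation}\label{eq:G}
\sum_{\ell\ge3}\frac1{G(\ell)^2}<\infty,
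\end{equation}
then almost surely, for all sufficiently large $x$,
$$
|M_f(x)|\ll\sqrt x\,(\log_2x)^{1/4}G(\log_3x).
$$
The implied constant is absolute.
\end{theorem}

Verreault \cite[Theorem~1.1]{Verreault} proved this bound under the more restrictive hypothesis
\begin{equation}\label{eq:GV}
\sum_{\ell\ge3}\frac{\ell\log\ell}{G(\ell)^2}<\infty,
\end{equation}
so Theorem~\ref{thm:main} contains his theorem. Our main purpose is to simplify the proof.

\subsection{History of the problem}
In the Rademacher model, Wintner's almost sure bound $M_f(x)\ll x^{1/2+\varepsilon}$ \cite{Wintner} was sharpened by Hal\'asz \cite{Halasz}, and then to $\sqrt x(\log_2x)^{2+\varepsilon}$ by Basquin \cite{Basquin} and Lau--Tenenbaum--Wu \cite{LTW}. For both models, Harper \cite{HarperLow} used ideas from critical multiplicative chaos to show that $\E|M_f(x)|\asymp\sqrt x(\log_2x)^{-1/4}$. He also showed \cite{HarperLarge} that the exponent of $\log_2x$ in an almost sure bound cannot be less than $1/4$. The statement that $1/4+\varepsilon$ is admissible became known as Harper's conjecture.

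Mastrostefano \cite{Mastrostefano} reached this exponent for the sum over integers with a prime factor above $\sqrt x$, and Caich \cite{Caich} reached $3/4+\varepsilon$ for the whole sum. The conjecture was settled independently by Durkan and Pearce-Crump \cite{DPC} and by Verreault \cite{Verreault}. Since then, Atherfold \cite{Atherfold} has treated weighted and completely multiplicative Rademacher sums. Buraczewski and Iksanov \cite{BI} have proved a law of the iterated logarithm in the Rademacher model, with $M_f(x)$ normalized by a random quadratic variation.

\subsection{A corollary of the main result}
The choice $G(t)=t^{1/2}(\log t)^{1/2+\varepsilon}$ gives the following bound, which halves the exponent of $\log_3x$ obtained in \cite{Verreault}.

\begin{corollary}
Let $\varepsilon>0$. In both models, almost surely for all large $x$,
$$
|M_f(x)|\ll\sqrt x\,(\log_2x)^{1/4}(\log_3x)^{1/2}(\log_4x)^{1/2+\varepsilon}.
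$$
\end{corollary}

\subsection{Proof strategy and comparison with earlier work}
The proofs in \cite{Caich,DPC,Verreault} sort the integers by their largest prime factor $p$. This makes $M_f(x)$ the final value of a martingale, but the coefficient of $f(p)$ is a partial sum of a different multiplicative function for each $p$. Most of the work goes into bounding the resulting quadratic variation uniformly in $x$. In \cite{Verreault} this takes a division of the primes into layers, estimates for smooth numbers, a stopped energy, a vector-valued Doob inequality, and exponential moments over windows of layers.

We avoid these steps by extracting a different prime factor. For $x\le X$, put each prime $p\le X$ in a random set $\cP$ with probability $1-p^{-1/\log X}$, and keep the integers with exactly one prime factor in $\cP$. With suitable weights, their average contribution is $M_f(x)/e$, up to a negligible error. For fixed $\cP$, that contribution is linear in $(f(p))_{p\in\cP}$, and all its coefficients come from partial sums of a \emph{single} multiplicative function. Its conditional variance is therefore governed by one Parseval integral. In Section~\ref{sec:decoupling} we deduce that almost surely, for large $X=2^k$,
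\begin{equation}\label{eq:key}
\max_{x\le X}|M_f(x)|\ll\sqrt X+\sqrt{XZ_X\log_2X},
\end{equation}
where $Z_X$ is the normalized mean square, or energy, of the Euler product of $f$. Section~\ref{sec:barrier} bounds $Z_X$ directly, so we do not need the moment estimates that earlier proofs import from \cite{HarperLow}.

Several ideas are borrowed. Decoupling by a random subset is a standard device; see Bourgain and Tzafriri \cite{BT}. The reduction to test points follows \cite{LTW}. Smoothing a variance into a Parseval integral is done in \cite{HarperLow,Caich,Verreault}, although we use the prime number theorem where \cite{Verreault} uses a sieve bound. Maximal inequalities are applied to such integrals in \cite{Mastrostefano,Caich,Verreault}, and our normalization of $Z_X$ is Verreault's. The plan of Section~\ref{sec:barrier}, namely a barrier, a change of measure and a ballot estimate, is Harper's \cite{HarperLow}; Hamdan \cite{Hamdan} has given another short proof of Harper's upper bound. We prove the ballot estimate by optional stopping and positive correlation, following Denisov, Sakhanenko and Wachtel \cite{DSW}. The resulting bound for $Z_X$ parallels an integral test of Hu \cite{Hu} for branching random walks.

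\section{Preliminaries}

\subsection{Notation}
The letters $p,q$ denote primes, $\rad(n)=\prod_{p\mid n}p$, and $d_3$ is the ternary divisor function. We write $p^\nu\,\|\,n$ if $p^\nu\mid n$ and $p^{\nu+1}\nmid n$. For any arithmetic function $g$, let $M_g(z)=\sum_{n\le z}g(n)$. For real $S$, let $S^\pm=\max(\pm S,0)$. Implied constants are absolute unless a subscript indicates otherwise. In both models the $f(n)$ are orthogonal and $|f(n)|\le1$.

\subsection{Probabilistic tools}
Besides optional stopping and Doob's maximal inequalities, we use four classical facts.
\begin{enumerate}[label=(\roman*)]
\item \emph{Hoeffding's inequality} \cite[Theorem~2.8]{BLM}. If $\xi_i$ are independent, real and centred, with $|\xi_i|\le a_i$, then $\Prob(|\sum\xi_i|>u)\le2\exp(-u^2/(2\sum a_i^2))$ for $u>0$.
\item \emph{Harris's inequality} \cite[Theorem~2.15]{BLM}. If $U,U'$ are bounded, coordinatewise nonincreasing functions of finitely many independent real variables, then $\E[UU']\ge\E U\,\E U'$.
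\item \emph{The Rademacher--Menshov inequality} \cite[Chapter~IV, \S4]{Doob}. If $\xi_1,\dots,\xi_T$ are orthogonal, then $\E\max_{j\le T}|\sum_{i\le j}\xi_i|^2\ll(\log2T)^2\sum_i\E|\xi_i|^2$.
\item \emph{The fourth moment bound} \cite[Probability Result~2.3]{HarperHigh}. In both models, for every finite set $I$ of positive integers, $\E|\sum_{n\in I}f(n)|^4\le(\sum_{n\in I}d_3(n))^2$.
\end{enumerate}

Let $\cP$ be a random subset of a finite set of primes, independent of $f$. We write $\EP$ for the average over $\cP$ with $f$ fixed, which is a finite weighted sum. The symbols $\E$ and $\Prob$ always refer to $f$. The following lemma shows that Hoeffding's inequality survives averaging over $\cP$.

\begin{lemma}\label{lem:hoeffding}
For each value of $\cP$ and each $p\in\cP$, let $a_p$ be a complex random variable determined by $(f(q))_{q\notin\cP}$. Put $L=\sum_{p\in\cP}a_pf(p)$ and $V=\sum_{p\in\cP}|a_p|^2$. Then, for $\lambda>0$,
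$$
\Prob\big(|\EP L|^2>\lambda\,\EP V\big)\le5e^{-\lambda/8}.
$$
\end{lemma}

\begin{proof}
Let $R=|L|^2/V$, with $R=0$ if $V=0$. Fix $\cP$ and condition on $(f(q))_{q\notin\cP}$. Hoeffding's inequality for the real and imaginary parts of $L$ gives $\Prob(R>s)\le4e^{-s/4}$, and integration gives $\E e^{R/8}\le5$. By the Cauchy--Schwarz and Jensen inequalities,
$$
|\EP L|^2\le\EP R\cdot\EP V,\qquad \E\exp(\EP R/8)\le\EP\E e^{R/8}\le5.
$$
The event in the lemma thus forces $\EP R>\lambda$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Number theoretic tools}
We use Mertens' estimates, the bound $\sum_{n\le x}d_3(n)^2\ll x(\log x)^8$ for $x\ge2$, and the prime number theorem
$$
\vartheta(x)=\sum_{p\le x}\log p=x+O\big(x\exp(-c\sqrt{\log x})\big);
$$
see \cite{MV}. We also need that, for $y\ge2$ and real $t$,
\begin{equation}\label{eq:cos}
\sum_{p\le y}\frac{\cos(2t\log p)}p=\log\Big|\zeta\Big(1+\frac1{\log y}+2it\Big)\Big|+O(1)\ge-O\big(\log(2+|t|)\big).
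\end{equation}
The equality follows from the Euler product and Mertens' estimates. The inequality follows from the bound $1/\zeta(\sigma+iu)\ll\log(2+|u|)$ for $\sigma>1$ \cite[Theorem~6.7]{MV}.

\subsection{Reduction to test points}
For large $k$, put $X=2^k$ and let $h$ be the largest power of two not exceeding $X/k^{10}$. Our set of test points is
$$
\mathcal T_k=\{h,2h,\dots,X\},\qquad|\mathcal T_k|\le2k^{10}.
$$

\begin{lemma}\label{lem:grid}
Almost surely, for all large $k$,
$$
\max_{x\le X}|M_f(x)|\le\sqrt X+\max_{x\in\mathcal T_k}|M_f(x)|.
$$
\end{lemma}

\begin{proof}
For $1\le2^r<h$, let $\Delta_r$ be the maximum of $|\sum_{n\in I}f(n)|$ over the dyadic intervals $I=(i2^r,(i+1)2^r]\subset(0,X]$. The fourth moment bound and Cauchy--Schwarz give
$$
\E\Delta_r^4\le\sum_I\Big(\sum_{n\in I}d_3(n)\Big)^2\le2^r\sum_{n\le X}d_3(n)^2\ll2^rXk^8.
$$
Put $\Delta=\sum_r\Delta_r$. The binary expansion of $\lfloor x\rfloor$ shows that $|M_f(x)-M_f(h\lfloor x/h\rfloor)|\le\Delta$ for $x\le X$. By Minkowski's inequality, $\E\Delta^4\ll hXk^8\le X^2/k^2$. Hence $\Prob(\Delta>\sqrt X)\ll k^{-2}$, and Borel--Cantelli applies.
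\end{proof}

\subsection{Euler products and energy}
Let $\phi(w)=(1-w)^{-1}$ in the Steinhaus model and $\phi(w)=1+w$ in the Rademacher model. For $y\ge2$, put
$$
F_y(s)=\prod_{p\le y}\phi\big(f(p)p^{-s}\big),\qquad C_f(y)=\E|F_y(1/2+it)|^2.
$$
Then $C_f(y)$ equals $\prod_{p\le y}(1-1/p)^{-1}$ or $\prod_{p\le y}(1+1/p)$, respectively, so $C_f(y)\asymp\log y$. Define
$$
D_y(t)=\frac{|F_y(1/2+it)|^2}{C_f(y)},\qquad
Z_y=\int_{\mathbb R}D_y(t)\,d\mu(t),\qquad d\mu(t)=\frac{dt}{2\pi(1/4+t^2)}.
$$
For fixed $t$, the density $D_y(t)$ is a product of independent factors of mean one, and hence a martingale in $y$.

If $\sum g(n)n^{-s}$ converges absolutely for $\Re s>0$, with sum $F(s)$, then Parseval's formula \cite[(5.26)]{MV} states that
\begin{equation}\label{eq:parseval}
\int_1^\infty|M_g(z)|^2\frac{dz}{z^{1+2\sigma}}=\frac1{2\pi}\int_{\mathbb R}\Big|\frac{F(\sigma+it)}{\sigma+it}\Big|^2dt\qquad(\sigma>0).
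\end{equation}
In particular, the right side is nonincreasing in $\sigma$.

\section{The decoupled sum and its variance}\label{sec:decoupling}

Throughout this section $k$ is large and
$$
X=2^k,\qquad\delta=\frac1{\log X},\qquad Q=\exp(k^{1/4}).
$$
Form $\cP$ by including each prime $p\le X$ independently with probability $1-p^{-\delta}$. Let $g(n)=f(n)$ if all prime factors of $n$ are at most $X$ and lie outside $\cP$, and let $g(n)=0$ otherwise. With the weights $w_p=\delta\log p/(p^\delta-1)\in(0,1]$, define
$$
L(x)=\sum_{\substack{p\in\cP\\p>Q}}w_pf(p)M_g(x/p),\qquad
V(x)=\sum_{\substack{p\in\cP\\p>Q}}w_p^2|M_g(x/p)|^2.
$$
Since $g$ does not involve $(f(p))_{p\in\cP}$, Lemma~\ref{lem:hoeffding} applies to this pair.

\subsection{Recovering the partial sum}

\begin{lemma}\label{lem:recover}
Almost surely, for all large $k$,
$$
\max_{x\in\mathcal T_k}|M_f(x)-e\,\EP L(x)|\le\sqrt X.
$$
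\end{lemma}

\begin{proof}
Let $pm\le x\le X$ and $p>Q$. The term $w_pf(p)f(m)$ occurs in $L(x)$ exactly when $\cP$ contains $p$ and no prime factor of $m$. This is impossible if $p\mid m$. Otherwise $f(p)f(m)=f(pm)$, and the probability is
$$
(1-p^{-\delta})\rad(m)^{-\delta}=(p^\delta-1)\rad(pm)^{-\delta}.
$$
Therefore
$$
e\,\EP L(x)=\sum_{n\le x}c(n)f(n),\qquad c(n)=e\rad(n)^{-\delta}\,\delta\log b(n),\qquad b(n)=\prod_{p\,\|\,n,\ p>Q}p.
$$
Since $b(n)\le\rad(n)\le X$ and $ue^{-u}\le1/e$, we have $\delta\log b(n)\le c(n)\le1$. Thus
$$
0\le1-c(n)\le\delta\log\frac Xn+\delta\log\frac n{b(n)}.
$$

Let $\mathcal Q$ consist of the primes up to $Q$ and all prime powers $p^\nu$ with $\nu\ge2$. Then $\log(n/b(n))$ is the sum of $\log d$ over those $d\in\mathcal Q$ with $d\,\|\,n$, and these $d$ are pairwise coprime. Expanding the square gives
$$
\sum_{n\le X}\Big(\log\frac n{b(n)}\Big)^2\le X\Big(\sum_{d\in\mathcal Q}\frac{\log d}d\Big)^2+X\sum_{d\in\mathcal Q}\frac{(\log d)^2}d\ll X(\log Q)^2.
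$$
Also $\sum_{n\le X}(\log(X/n))^2\ll X$, so $\sum_{n\le X}(1-c(n))^2\ll X(\delta\log Q)^2\ll Xk^{-3/2}$. The sums of $(1-c(n))f(n)$ over the intervals $(x-h,x]$, $x\in\mathcal T_k$, are orthogonal. By Rademacher--Menshov,
$$
\E\max_{x\in\mathcal T_k}|M_f(x)-e\,\EP L(x)|^2\ll X(\log k)^2k^{-3/2}.
$$
The lemma follows from Markov's inequality and Borel--Cantelli.
\end{proof}

\subsection{Smoothing the variance}
Put $\mathcal E(g)=\int_1^\infty|M_g(z)|^2z^{-2}\,dz$.

\begin{lemma}\label{lem:smooth}
Almost surely, for all large $k$,
$$
\max_{x\in\mathcal T_k}\EP V(x)\le2\delta X\big(\EP\mathcal E(g)+1\big).
$$
\end{lemma}

\begin{proof}
Fix $x\in\mathcal T_k$. The sum $N_p=\sum_{m\le x/p,\ p\nmid m}g(m)$ does not depend on whether $p\in\cP$, and it equals $M_g(x/p)$ when $p\in\cP$. Since $w_p\le1$ and $1-p^{-\delta}\le\delta\log p$,
$$
\EP V(x)\le\delta\sum_{Q<p\le X}(\log p)\,\EP|N_p|^2.
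$$
The intervals $I_p=(\vartheta(p)-\log p,\vartheta(p)]$ are disjoint and have length $\log p$. Moreover, $\int_0^\infty|M_g(x/u)|^2du=x\mathcal E(g)$. Hence $\EP V(x)\le2\delta x\,\EP\mathcal E(g)+2W(x)$, where
$$
W(x)=\delta\sum_{Q<p\le X}\int_{I_p}\EP|N_p-M_g(x/u)|^2\,du.
$$

For $p>Q$ and $u\in I_p$, the prime number theorem gives $|p/u-1|\le k^{-13}$. So $N_p-M_g(x/u)$ is a sum of terms $\pm f(m)$ over distinct $m$, each of which either satisfies $|pm-x|\le Xk^{-13}$ or is a multiple of $p$ not exceeding $x/p$. By orthogonality and $\sum_{p\mid n}\log p\le\log n$,
$$
\E W(x)\le\delta\sum_{|n-x|\le Xk^{-13}}\log n+\delta X\sum_{p>Q}\frac{\log p}{p^2}\ll Xk^{-13}.
$$
The probability that $W(x)>\delta X$ for some $x\in\mathcal T_k$ is therefore $O(k^{-2})$, and Borel--Cantelli completes the proof.
\end{proof}

\subsection{Comparison with the energy}
The average over $\cP$ can now be computed one prime at a time. Up to a bounded factor, it shifts the Euler product to the right by $\delta$.

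\begin{lemma}\label{lem:energy}
For every realization of $f$, we have $\delta\,\EP\mathcal E(g)\ll Z_X$.
\end{lemma}

\begin{proof}
Put $\psi_{p,t}(r)=|\phi(rf(p)p^{-1/2-it})|^2$ for $0\le r\le1$, so that $\psi_{p,t}(0)=1$. By \eqref{eq:parseval} and the independence of the choices defining $\cP$,
$$
\EP\mathcal E(g)=\int_{\mathbb R}\prod_{p\le X}\Big((1-p^{-\delta})\psi_{p,t}(0)+p^{-\delta}\psi_{p,t}(1)\Big)\,d\mu(t).
$$
The function $|\phi|^2$ is smooth and positive on the disc $|w|\le2^{-1/2}$, so $\psi_{p,t}\asymp1$ and $\psi_{p,t}''\ll1/p$ on $[0,1]$. By the error bound for linear interpolation, the factor at $p$ equals
$$
\psi_{p,t}(p^{-\delta})+O\Big(\frac{1-p^{-\delta}}p\Big)=\psi_{p,t}(p^{-\delta})\Big(1+O\Big(\frac{\delta\log p}p\Big)\Big).
$$
As $\delta\sum_{p\le X}(\log p)/p\ll1$, the product is $\ll|F_X(1/2+\delta+it)|^2$. The monotonicity in \eqref{eq:parseval} now gives
$$
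\EP\mathcal E(g)\ll\frac1{2\pi}\int_{\mathbb R}\Big|\frac{F_X(1/2+\delta+it)}{1/2+\delta+it}\Big|^2dt\le C_f(X)Z_X,
$$
and $\delta C_f(X)\ll1$.
\end{proof}

\begin{proposition}\label{prop:key}
Almost surely, \eqref{eq:key} holds for all large $X=2^k$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:hoeffding} with $\lambda=96\log k$ at each test point. The total probability of failure is at most $10k^{-2}$. So almost surely, for all large $k$ and all $x\in\mathcal T_k$,
$$
|\EP L(x)|^2\le96(\log k)\,\EP V(x)\ll X(Z_X+\delta)\log k\ll XZ_X\log_2X+X,
$$
by Lemmas~\ref{lem:smooth} and~\ref{lem:energy}. Now use Lemmas~\ref{lem:recover} and~\ref{lem:grid}.
\end{proof}

\section{A barrier estimate for the energy}\label{sec:barrier}

Put $y_j=\exp(e^j)$. For $y\ge2$, let $j(y)=\log_2y+O(1)$ be the least $j\ge1$ with $y\le y_j$. For $A\ge2$, an integer $J\ge1$ and real $t$, define the event
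$$
\mathcal B_J(t)=\big\{D_p(t)\le A(1+t^2)j(p)^2e^{j(p)}\text{ for all }p\le y_J\big\}.
$$
Let $\Omega_A$ be the event that $\mathcal B_J(t)$ holds for all $J$ and $t$. We show that $\Omega_A$ is likely, but that $\mathcal B_J(t)$ carries little of the mean of $D_{y_J}(t)$.

\begin{lemma}\label{lem:barrier}
We have $\Prob(\Omega_A^c)\ll1/A$.
\end{lemma}

\begin{proof}
Let $H_y=\sup_tD_y(t)/(1+t^2)$. As a supremum of martingales, it is a submartingale. Since $D_y$ is bounded for fixed $y$, integrating the derivative of $D_y(t)/(1+t^2)$ gives
$$
H_y\le\int_{\mathbb R}\frac{D_y(t)+|D_y'(t)|}{1+t^2}\,dt.
$$
By orthogonality and Mertens' estimates,
$$
\E|F_y'(1/2+it)|^2\le\sum_{n:\ p\mid n\Rightarrow p\le y}\frac{(\log n)^2}n=\frac{d^2}{ds^2}\prod_{p\le y}(1-p^{-s})^{-1}\Big|_{s=1}\ll(\log y)^3.
$$
Since $|D_y'|\le2|F_yF_y'|/C_f(y)$, Cauchy--Schwarz gives $\E|D_y'(t)|\ll\log y$, and so $\E H_{y_j}\ll e^j$. By Doob's inequality, $\Prob(\max_{p\le y_j}H_p>Aj^2e^j)\ll1/(Aj^2)$. Summing over $j$ proves the lemma.
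\end{proof}

\begin{lemma}\label{lem:ballot}
We have $\E[D_{y_J}(t)\1_{\mathcal B_J(t)}]\ll\log(A+|t|)/\sqrt J$.
\end{lemma}

\begin{proof}
Fix $t$ and write $D_y(t)=\prod_{p\le y}Y_p$, where $Y_p$ is the normalized factor at $p$. Thus
$$
\E Y_p=1,\qquad Y_p\asymp1,\qquad Y_p=1+2\Re\big(f(p)p^{-1/2-it}\big)+O(1/p).
$$
Let $\Prob_t$ be the product measure obtained by weighting the law of each $f(p)$ by $Y_p$. The quantity to be bounded is $\Prob_t(\mathcal B_J(t))$. With $v_p=\E(Y_p-1)^2$, Taylor expansion of $Y\log Y$ and $Y(\log Y)^2$ at $Y=1$ gives
$$
\E_t\log Y_p=v_p/2+O(p^{-3/2}),\qquad\Var_t(\log Y_p)=v_p+O(p^{-3/2}).
$$
Up to $O(p^{-3/2})$, the value of $v_p$ is $2/p$ in the Steinhaus model and $(2+2\cos(2t\log p))/p$ in the Rademacher model. By \eqref{eq:cos}, in both cases $\sum_{p\le y}v_p\ge2j(y)-O(\log(2+|t|))$.

Under $\Prob_t$, the walk $S_y=\log D_y(t)-\E_t\log D_y(t)$ has independent centred steps, bounded by an absolute constant $K\ge1$. Take $a=C\log(A+|t|)$, with $C$ a large absolute constant. Then $a\ge K$, the variance $s^2=\E_tS_{y_J}^2$ is at least $2J-a$, and on $\mathcal B_J(t)$ we have
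$$
S_p\le a+2\log j(p)\qquad(p\le y_J).
$$
Let $p^*$ be the first prime with $S_p>a+2\log j(p)$ and put $\tau=j(p^*)$, both being infinite if there is no such prime. Then $\mathcal B_J(t)\subset\{\tau>J\}$. We claim that, for all $J\ge1$,
\begin{equation}\label{eq:ballot}
\sqrt J\,\Prob_t(\tau>J)\ll a+\E_t\log\min(\tau,J).
\end{equation}

This is trivial if $J\le a$. Otherwise $s^2\ge J$ and $\E_tS_{y_J}^4\le3s^4+K^2s^2\ll s^4$, so H\"older's inequality gives $\E_tS_{y_J}^-=\frac12\E_t|S_{y_J}|\gg\sqrt J$. The stopped walk $S_*=S_{\min(p^*,y_J)}$ has mean zero and is at most $K+a+2\log\min(\tau,J)$. Both $S_{y_J}^-$ and $\1_{\{\tau>J\}}$ are nonincreasing functions of the steps. Harris's inequality therefore gives
$$
\E_t[S_{y_J}^-]\,\Prob_t(\tau>J)\le\E_t\big[S_{y_J}^-\1_{\{\tau>J\}}\big]\le\E_tS_*^-=\E_tS_*^+\le2a+2\E_t\log\min(\tau,J),
$$
which proves \eqref{eq:ballot}.

In particular, $\Prob_t(\tau>J)\ll(a+\log J)/\sqrt J$, whence $\E_t\log\tau\le\sum_{J\ge1}\Prob_t(\tau>J)/J\ll a$. Inserting this in \eqref{eq:ballot} yields $\Prob_t(\tau>J)\ll a/\sqrt J$.
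\end{proof}

\section{Proof of the main theorem}

We first show that almost surely, for all large integers $\ell$,
\begin{equation}\label{eq:Z}
\sup_{y:\ \log_3y\ge\ell}Z_y\le G(\ell)^2e^{-\ell/2}.
\end{equation}
Fix $A\ge2$ and put $J=\lfloor e^\ell\rfloor$, so that $\log_3y\ge\ell$ implies $y\ge y_J$. The events $\mathcal B_J(t)$ depend only on $(f(p))_{p\le y_J}$. Hence
$$
\widetilde Z_y=\int_{\mathbb R}D_y(t)\1_{\mathcal B_J(t)}\,d\mu(t)\qquad(y\ge y_J)
$$
is a nonnegative martingale. Its mean is $\ll_Ae^{-\ell/2}$ by Lemma~\ref{lem:ballot}, so Doob's inequality gives
$$
\Prob\Big(\sup_{y\ge y_J}\widetilde Z_y>G(\ell)^2e^{-\ell/2}\Big)\ll_A\frac1{G(\ell)^2}.
$$
This is summable by \eqref{eq:G}, and $\widetilde Z_y=Z_y$ on $\Omega_A$. By Borel--Cantelli, almost surely on $\Omega_A$, the bound \eqref{eq:Z} holds for all large $\ell$. Letting $A\to\infty$ and using Lemma~\ref{lem:barrier} removes the restriction to $\Omega_A$.

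Given a large $x$, choose $X=2^k$ with $x\le X<2x$, and let $\ell=\lfloor\log_3x\rfloor$. By \eqref{eq:Z} and the eventual monotonicity of $G$,
$$
Z_X\log_2X\ll G(\log_3x)^2\sqrt{\log_2x}.
$$
Since $G$ tends to infinity, Proposition~\ref{prop:key} gives
$$
|M_f(x)|\ll\sqrt X+\sqrt{XZ_X\log_2X}\ll\sqrt x\,(\log_2x)^{1/4}G(\log_3x),
$$
as required. \qed

\subsection*{Remark}
Under the hypothesis \eqref{eq:GV}, Section~\ref{sec:barrier} can be skipped by a reader who grants the bound $\E Z_y^{2/3}\ll(\log_2y)^{-1/3}$, which \cite{Verreault} derives from \cite{HarperLow}. Indeed, the maximal inequality for the supermartingale $Z_y^{2/3}$ then shows that \eqref{eq:Z} fails with probability $O(G(\ell)^{-4/3})$, and this is summable by \eqref{eq:GV} and H\"older's inequality. The proof above does not use that bound.

\end{document}
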